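\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\seed}{\mathsf{S}}
\newcommand{\isl}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Binom}

\begin{document}

\title{Cores of random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the colouring number of the $p$-random subgraph $G_p$ can be when $G$ has minimum degree $k$. For $p=1/2$, Bukh, Krivelevich and Narayanan placed the answer between $k/4-o(k)$ and $k/3+o(k)$; we show that it lies between $0.27k$ and $0.284k+o(k)$. We also determine the answer asymptotically for graphs with at most $n$ vertices, for every $n\le e^{0.0099k^2}$. With no restriction on the number of vertices, we find the correction term, including its constant, both as $p\to0$ and as $p\to1$.
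\end{abstract}
\maketitle

\section{Introduction}
Given a graph $G$ and a fixed $p\in(0,1)$, form $G_p$ by keeping the edges of $G$ independently, each with probability $p$. We are interested in how much of the minimum degree of $G$ must persist in some part of $G_p$. This is measured by the \emph{colouring number} $\CC(G_p)$, which is one more than the largest minimum degree of a subgraph of $G_p$. Motivated by Thomassen's conjecture~\cite{Thomassen} on dense subgraphs of large girth, Bukh, Krivelevich and Narayanan~\cite{BKN} posed the case $p=1/2$ of the following problem.

\begin{problem}\label{p:main}
Let $\DD_p(k)$ be the largest integer $D$ such that $\Prob(\CC(G_p)\ge D)\ge1/2$ whenever $\delta(G)\ge k$. How does $\DD_p(k)$ grow as $k\to\infty$?
\end{problem}

We omit the subscript when $p=1/2$. Counting edges gives $\DD_p(k)\ge pk/2-o(k)$, and complete graphs give $\DD_p(k)\le pk+o(k)$. The main theorem of~\cite{BKN} is that complete graphs are not extremal: $\DD(k)\le k/3+o(k)$. Its authors suggested that $k/3$ might be the truth. They also constructed graphs in which all but a tiny proportion of the vertices can be peeled away at any threshold above $k/4$, and they left open even the bound $\DD(k)\ge k/3.99+o(k)$. Our first result shows that neither $k/3$ nor $k/4$ is correct.

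\begin{theorem}\label{t:half}
As $k\to\infty$, we have $0.27k\le\DD(k)\le0.284k+o(k)$.
\end{theorem}

We have not been able to close this gap. However, the methods behind the two bounds do meet in several other regimes, and these sharp results are our main contribution.

The first concerns the number of vertices. The graphs used in~\cite{BKN} have $e^{\Omega(k^3)}$ vertices, and one may ask how many are really needed. Define $\DD_p(k,n)$ as in Problem~\ref{p:main}, allowing only graphs with at most $n$ vertices. For $0<\alpha\le p$, put
\[
\Phi_p(\alpha)=\frac{\alpha(2-\alpha)}{2}\log\frac{\alpha}{p}+\frac{(1-\alpha)^2}{2}\log\frac{1-\alpha}{1-p}+\frac{\alpha}{2}\Bigl(1-\frac{\alpha}{p}\Bigr),
\]
where logarithms are natural. This function is strictly decreasing, and $\Phi_p(p)=0$.

\begin{theorem}\label{t:order}
Fix $p\in(0,1)$ and $p/(1+p)<\alpha<p$; if $p=1/2$, we allow any $5/16\le\alpha<1/2$. If $\log n=(\Phi_p(\alpha)+o(1))k^2$ as $k\to\infty$, then
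\[\DD_p(k,n)=\alpha k+o(k).\]
\end{theorem}

Thus complete graphs are asymptotically extremal precisely when $\log n=o(k^2)$. For $p=1/2$, the theorem determines $\DD(k,n)$ asymptotically for all $k<n\le e^{0.0099k^2}$. In particular, the value $k/3$ is reached at $\log n\sim(1+13\log2-9\log3)k^2/18\approx0.00686k^2$.

Our last result returns to arbitrary graphs, at the two ends of the range of $p$.

\begin{theorem}\label{t:ends}
Let $d(p)$ be either the lower or the upper limit of $\DD_p(k)/k$ as $k\to\infty$. Then
\[
d(p)=\begin{cases}
p-(1+o(1))\,p\,\bigl(3p\log(1/p)\bigr)^{1/3}&\text{as }p\to0,\text{ and}\\[1ex]
\dfrac{p}{1+p}-(1+o(1))\Bigl(\dfrac{1-p}{2}\Bigr)^{3/2}&\text{as }p\to1.
\end{cases}
\]
\end{theorem}

All our upper bounds are witnessed by $k$-regular graphs. The proofs compare two rare events. A \emph{seed} is a place where so many edges are lost that peeling can begin, and an \emph{island} is a place where so many edges are kept that it can never be peeled. A graph with enough vertices to contain a seed will also contain an island, unless seeds are the likelier of the two.

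The idea of starting from a rare seed in a blow-up of a large sparse graph is taken from~\cite{BKN}, as is the idea of making the peeling travel in one direction. Peeling waves launched from a seed are also the mechanism of spatial coupling, which Kudekar, Richardson and Urbanke~\cite{KRU} analysed for codes, and which was applied to cores by Hassani, Macris and Urbanke~\cite{HMU} and by Walzer~\cite{Walzer}. There the seed is built into the graph, whereas here it must arise by chance.

Section~\ref{s:prelim} collects notation and standard tools. We develop a general construction in Section~\ref{s:upper} and general lower bounds in Section~\ref{s:lower}, and deduce the three theorems in Section~\ref{s:col}. Some open problems appear in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:prelim}
Throughout, $p\in(0,1)$ and $\alpha\in(p/2,p)$ are fixed while $k\to\infty$, and we write $q=1-p$ and $\beta=\alpha/p\in(1/2,1)$. The \emph{core} of a graph is its largest subgraph of minimum degree at least $\alpha k$. The colouring number exceeds $\alpha k$ if the core is non-empty, and is less than $\alpha k+1$ otherwise.

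For $x\ge\alpha$ and $z\ge0$, let
\[
J(x)=\alpha\log\frac{\alpha}{px}+(x-\alpha)\log\frac{x-\alpha}{qx}
\qquad\text{and}\qquad\Lambda(z)=\log(q+pe^z).
\]
Both functions are convex. We have $J(\beta)=J'(\beta)=0$ and $J''(x)=\alpha/(x(x-\alpha))$, and direct integration gives $\int_\beta^1J=\Phi_p(\alpha)$. Let $J_+(x)$ equal $J(x)$ for $x\ge\beta$ and $0$ for $x<\beta$, and let $J_-=J-J_+$ on $[\alpha,\infty)$. Then
\begin{equation}\label{e:legendre}
J_-(x)=\sup_{z\ge0}\bigl(\alpha z-x\Lambda(z)\bigr).
\end{equation}
By the Chernoff bound and Stirling's formula, uniformly over integers $0\le d\le2k$,
\begin{equation}\label{e:tails}
\Prob(\Bin(d,p)<\alpha k)=e^{-kJ_+(d/k)+o(k)},\qquad
\Prob(\Bin(d,p)\ge\alpha k)=e^{-kJ_-(d/k)+o(k)},
\end{equation}
where the second estimate requires $d\ge\alpha k$.

Let $v_1,\dots,v_s$ be distinct vertices of a graph $G$ of maximum degree at most $2k$, and let $a_i$ be the number of edges from $v_i$ to vertices other than $v_1,\dots,v_{i-1}$. The sequence \emph{burns} if, for each $i$, fewer than $\alpha k$ of these $a_i$ edges lie in $G_p$. A burning sequence avoids the core of $G_p$, and this core is empty exactly when some ordering of $V(G)$ burns. The \emph{cost} of the sequence is $\sigma=\sum_iJ_+(a_i/k)$. The $s$ edge sets involved are disjoint, so
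\begin{equation}\label{e:burn}
\Prob(v_1,\dots,v_s\text{ burns})=e^{-k\sigma+o(ks)}.
\end{equation}

We also use three standard facts. For the first, see~\cite[Lemma 2]{BFM}.

\begin{lemma}\label{l:connected}
In a graph of maximum degree $\Delta$, each vertex lies in at most $(e\Delta)^s$ connected sets of $s$ vertices.
\end{lemma}

The second follows by applying the Chernoff bound and the local lemma (see~\cite{AS}) to a random set of vertices.

\begin{lemma}\label{l:sample}
If $k$ is large, $H$ has maximum degree at most $k$, and $0\le\pi\le1$, then there is a set $Z\subset V(H)$ in which each $v\in V(H)$ has $\pi d(v)\pm k^{2/3}$ neighbours.
\end{lemma}

The third is witnessed by a random bipartite graph, since a matrix with $O(k)$ rows and columns and with independent, bounded, centred entries typically has norm $O(\sqrt k)$; see~\cite[Theorem 4.4.5]{Vershynin}.

\begin{lemma}\label{l:mixing}
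Fix $m,m'>0$ and $0\le\rho\le1$. There are bipartite graphs with parts of sizes $\lceil mk\rceil$ and $\lceil m'k\rceil$, with degrees $\rho m'k+o(k)$ and $\rho mk+o(k)$ respectively, in which any sets $A$ and $B$ on opposite sides satisfy
\[e(A,B)\le\rho|A||B|+O\bigl(\sqrt{k|A||B|}\bigr).\]
\end{lemma}

\section{Constructions}\label{s:upper}
Our graphs are blow-ups of weighted graphs, whose vertices we call \emph{classes}. Given symmetric weights $W_{ij}\ge0$, the \emph{mass} of class $i$ is $m_i=\sum_jW_{ij}$, which we assume to be positive, and its \emph{share} towards $j$ is $w_{ij}=W_{ij}/m_i$. In the blow-up, class $i$ will have about $m_ik$ vertices, each with about $w_{ij}k$ neighbours in class $j$.

A \emph{pattern} is a weighted graph on the classes $0,1,2,\dots$ with the following properties.
\begin{enumerate}[(P1)]
\item There is an $r$ such that $W_{ij}=0$ whenever $|i-j|>r$. Also, $W_{ii}=0$ for all $i$, except that we permit $W_{00}=m_0^2$.
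\item We have $m_i\to\infty$, and there is a $b\in(1-\beta,1/2)$ such that the \emph{backward share} $\sum_{j<i}w_{ij}$ equals $b$ for all large $i$.
\item We have $W_{ij}\le m_im_j$ for all $i$ and $j$.
\end{enumerate}
The \emph{seed cost} of a pattern is
\[
\seed=\sum_im_i\int_0^1J_+\Bigl(xw_{ii}+\sum_{j>i}w_{ij}\Bigr)\,dx;
\]
by (P2), only finitely many terms are non-zero. Call $f=(f_0,\dots,f_i)\in[0,1]^{i+1}$ \emph{$i$-admissible} if $\sum_{j\le i}w_{ij}f_j\ge\alpha$. For a non-negative vector $\lambda=(\lambda_0,\dots,\lambda_i)$, put
\[
L(f,\lambda)=\alpha\sum_{j\le i}m_jf_j\lambda_j-\frac12\sum_{j,l\le i}W_{jl}f_jf_l\Lambda(\lambda_j+\lambda_l).
\]
The \emph{island cost} $\isl$ is the infimum of $\sup_\lambda L(f,\lambda)$ over all $i$ and all $i$-admissible $f$; it is infinite if there are no admissible vectors.

Multiplying all the weights by a constant multiplies both costs by that constant. Hence, when $W_{00}=0$ and we only want $\seed<\isl$, we may ignore (P3).

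\begin{proposition}\label{p:build}
Suppose that some pattern has $\seed<c<\isl$. Then for all large $k$, there is a $k$-regular graph $G$ on at most $e^{ck^2}$ vertices such that $\CC(G_p)\le\alpha k+o(k)$ with high probability.
\end{proposition}

\begin{proof}
We shall hang many copies of an initial part of the pattern from a long cycle. One copy will burn, the peeling will travel round the cycle, and the other copies will then be peeled backwards.

Fix $c'\in(\seed,c)$, and put $M=\lceil e^{c'k^2}\rceil$ and $\delta=(\alpha-p(1-b))/3\in(0,\alpha)$. Let $m^*=\max\{1,c/(p^2\delta^3)\}$, and choose $\ell_0$ so that every class $i\ge\ell_0$ has backward share $b$ and mass at least $m^*$. For $\ell\ge\ell_0+r$, put
\[E=\sum_{i\le\ell<j}W_{ij}\ge(1-b)m_\ell\qquad\text{and}\qquad E'=(1-2b)E/b,\]
and fix $\ell$ so large that $E,E'\ge m^*$.

Take $M$ copies of the classes $0,\dots,\ell$, and call them \emph{gadgets}. Give each gadget a new class, its \emph{junction}, joined to its class $i$ with weight $\sum_{j>\ell}W_{ij}$; this preserves the masses in the gadget. Arrange the junctions cyclically, and join each to the next by a copy of one fixed weighted path. The weights on this path start at $E'$, end at $E$, are all at least $m^*$, and grow by a factor of at most $(1-b)/b>1$ at each step. A junction now has mass $E/b$. Therefore its share towards its gadget is $b$, and every class on the cycle has share at least $b$ towards its predecessor. Call a class \emph{large} if it lies on the cycle or has index at least $\ell_0$ in a gadget.

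Replace each class $x$ by a set $V_x$ of $\lceil m_xk\rceil$ vertices, and each edge $xy$ by a graph from Lemma~\ref{l:mixing} of density $W_{xy}/(m_xm_y)\le1$. A class with a loop becomes a clique. All degrees in the resulting graph $G$ are $k+o(k)$. We next describe three events, each of which fails with probability $e^{-\Omega(k^2)}$.

\smallskip
\emph{(A) Some gadget burns when its vertices are listed class by class.} The gadgets burn independently, each with probability $e^{-(\seed+o(1))k^2}$ by~\eqref{e:burn}, and $c'>\seed$.

\smallskip
\emph{(B) Let $x$ be large, let $Y$ be a set of neighbours of $x$ with $\sum_{y\in Y}w_{xy}\le1-b$, and let $A\subset V_x$ have size at least $\delta|V_x|$. Then $G_p$ has at most $p(1-b+\delta)k|A|$ edges from $A$ to $\bigcup_{y\in Y}V_y$.} By Hoeffding's inequality, each of the $M2^{O(k)}$ choices fails with probability at most $e^{-p^2\delta^3m_xk^2}\le e^{-ck^2}$.

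\smallskip
For the third event, note that for each $i\le\ell$, the open sets $\{f:L(f,\lambda)>c\}$ cover the compact set of $i$-admissible vectors. Fix a finite set $\mathcal L_i$ of vectors $\lambda$ giving a subcover. By compactness again, for large $k$ these sets also cover every $f$ with $\sum_{j\le i}w_{ij}f_j\ge\alpha-o(1)$. We write $\lambda_v=\lambda_j$ for a vertex $v$ in class $j$.

\smallskip
\emph{(C) Let $U$ consist of a proportion $f_j$ of class $j$ of one gadget, for $0\le j\le i$, and let $\lambda\in\mathcal L_i$ satisfy $L(f,\lambda)>c$. Then}
\[
\sum_{uv\in E(G_p[U])}(\lambda_u+\lambda_v)<\alpha k\sum_{v\in U}\lambda_v-\frac{c-c'}{2}k^2.
\]
The exponential of the left-hand side has expectation $\exp\sum_{uv\in E(G[U])}\Lambda(\lambda_u+\lambda_v)$. By Markov's inequality and Lemma~\ref{l:mixing}, each of the $M2^{O(k)}$ choices fails with probability at most $e^{-(c+c'-o(1))k^2/2}$.

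\smallskip
Assume that (A), (B) and (C) hold. Let $K_x$ be the part of $V_x$ in the core of $G_p$, and put $f_x=|K_x|/|V_x|$.

\begin{claim}\label{c:large}
Every large class $x$ has $f_x<\delta$.
\end{claim}
\begin{proof}
A burning gadget avoids the core. Consider first its junction, then the other classes of the cycle in order, and then the classes $\ell,\ell-1,\dots,\ell_0$ of each gadget. When we reach $x$, it has share at least $b$ towards classes $y$ already known to have $f_y<\delta$. If $f_x\ge\delta$, then by Lemma~\ref{l:mixing}, at most $(\delta+o(1))k|K_x|$ edges of the core join $K_x$ to these classes. Bounding the other edges at $K_x$ by (B), we get $\alpha\le p(1-b+\delta)+\delta+o(1)$, contrary to the choice of $\delta$.
\end{proof}

Suppose that the core is non-empty. Give class $i$ of a gadget height $i$, give the classes on the cycle height $\ell+1$, and choose $x$ to maximise $f_x(\log k)^{\mathrm{height}(x)}$. Then $f_y\le(\log k)^{\ell+1}f_x$ for all $y$, and $f_y\le1/\log k$ for all $y$ higher than $x$. By the first bound and Lemma~\ref{l:mixing}, summing degrees over $K_x$ gives
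\[\alpha k|K_x|\le k|K_x|\Bigl(\sum_yw_{xy}f_y+o(1)\Bigr).\]
By Claim~\ref{c:large}, some neighbour of $x$ is not large, so $x$ is class $i$ of a gadget, for some $i$. By the second bound, the proportions in this gadget satisfy $\sum_{j\le i}w_{ij}f_j\ge\alpha-o(1)$. Hence $L(f,\lambda)>c$ for some $\lambda\in\mathcal L_i$.

Let $U$ be the part of the core in classes $0,\dots,i$ of this gadget. The other classes adjacent to these are higher than $x$, so only $o(k^2)$ edges of the core leave $U$. It follows that
\[\sum_{uv\in E(G_p[U])}(\lambda_u+\lambda_v)\ge\alpha k\sum_{v\in U}\lambda_v-o(k^2),\]
contradicting (C). Thus the core is empty with probability $1-e^{-\Omega(k^2)}$.

It remains to make the graph regular. Running the construction with a suitable $k-o(k)$ in place of $k$, we may assume that all degrees lie in $[k-s,k]$, where $1\le s=o(k)$. Take $2s$ disjoint copies, and place a $(k-d(v))$-regular bipartite graph on the copies of each vertex $v$. The new edges raise the colouring number by at most $s$, and the final graph has $O(k^2M)\le e^{ck^2}$ vertices.
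\end{proof}

The simplest useful pattern is a clique followed by growing layers. For $b\in(1-\beta,1/2)$, the \emph{clique pattern} has $W_{00}=b^2$ and $W_{i-1,i}=b^2((1-b)/b)^i$ for $i\ge1$, and no other weights. Here $m_0=b$, $m_1=1-b$, the masses increase, and (P1)--(P3) are easily checked.

\begin{lemma}\label{l:clique}
The clique pattern has $\seed=\Phi_p(\alpha)$. If $b<\alpha$, then $\isl=\infty$. Otherwise, $\isl\ge c>0$ provided that for every $x\in[\alpha,b]$, there are $\mu,\mu'\in[0,J(x)/\alpha)$ with
\begin{equation}\label{e:clique}
x\Bigl(\alpha\mu-\frac x2\Lambda(2\mu)\Bigr)\ge c\qquad\text{and}\qquad\frac{\alpha(1-b)}{b}\bigl(\alpha\mu'-b\Lambda(\mu')\bigr)\ge c.
\end{equation}
\end{lemma}
\begin{proof}
Only class $0$ contributes to $\seed$, and it contributes $\int_{1-b}^1J_+=\Phi_p(\alpha)$.

Let $f$ be $i$-admissible, and put $x=bf_{i-1}$, or $x=bf_0$ if $i=0$. Then $\alpha\le x\le b$. If $i=0$, take $\lambda_0=\mu$ and use the first inequality. If $i=1$, use~\eqref{e:legendre} to find $z$ with $\alpha z-x\Lambda(z)\ge\alpha\mu$, and take $\lambda_0=\mu$ and $\lambda_1=z-\mu\ge0$. The terms of $L$ involving $f_1$ add up to $m_1f_1(\alpha(z-\mu)-x\Lambda(z))\ge0$, so the first inequality applies again. If $i\ge2$, choose $\lambda_{i-1}$ and $\lambda_i$ in the same way from $\mu'$, and set the other coordinates to zero. Then $L\ge m_{i-1}f_{i-1}(\alpha\mu'-b\Lambda(\mu'))$, and $m_{i-1}f_{i-1}\ge(1-b)\alpha/b$.
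\end{proof}

\section{Lower bounds}\label{s:lower}
To show that the core of $G_p$ is non-empty when $\delta(G)\ge k$, we may assume that $G$ is connected and has all its degrees in $[k,2k]$, at the price of at most doubling the number of vertices. Indeed, let each vertex select $k$ of its edges, discard the unselected edges, split each vertex into vertices with degrees in $[k,2k]$, and pass to a component. Identifying the split vertices turns any subgraph of minimum degree at least $\alpha k$ into such a subgraph of the original graph, on the same edges. We make this assumption throughout the section.

Fix $0<\eps<\Phi_p(\alpha)$. Call a connected set of $s$ vertices \emph{critical} if it has an ordering whose cost satisfies $\eps(s-1)\le\sigma\le\eps s$, and let $N_s$ be the number of critical sets of size $s$.

\begin{lemma}\label{l:critical}
Every critical set has at least $\Phi_p(\alpha)k/\eps>k$ vertices, and
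\[\Prob(\text{the core of $G_p$ is empty})\le o(1)+\sum_sN_se^{-(1-o(1))\eps ks}.\]
\end{lemma}
\begin{proof}
Any sequence of length $s$ has $a_i\ge k-i+1$, so its cost is at least
\[k\int_0^{s/k}J_+(1-x)\,dx\ge\Phi_p(\alpha)\min\{s,k\}.\]
This proves the first assertion.

For an ordering of an $s$-set $S$, both the cost and the event of burning depend only on the acyclic orientation induced on $G[S]$. An acyclic orientation is determined by its out-degrees, so there are at most $(2k+1)^s=e^{o(ks)}$ of them. By~\eqref{e:burn}, the probability that some ordering of $S$ of cost at least $\eps(s-1)$ burns is at most $e^{-(1-o(1))\eps ks}$ when $s>k$.

Taking $S=V(G)$, we see that outside an event of probability $o(1)$, an empty core yields a burning ordering of $V(G)$ of cost at most $\eps|V(G)|$. Take the shortest initial segment that induces a component $S$ of cost at most $\eps|S|$. This component burns and contains the last vertex $v$ of the segment. The components of $S-v$ are components of the previous segment, so the cost of $S$ is at least $\eps(|S|-1)$. Thus $S$ is critical, and a union bound finishes the proof.
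\end{proof}

This already tells us how many vertices a seed requires.

\begin{proposition}\label{p:order}
Fix $c<\Phi_p(\alpha)$. If $\delta(G)\ge k$ and $|V(G)|\le e^{ck^2}$, then the core of $G_p$ is non-empty with high probability.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:connected}, $N_s\le2e^{ck^2}(2ek)^s$. The sum in Lemma~\ref{l:critical} runs over $s\ge\Phi_p(\alpha)k/\eps$, so it is at most $e^{(c-\Phi_p(\alpha)+o(1))k^2}$.
\end{proof}

For larger graphs, we show that a critical set is likelier to hold an island than to burn. A cheap sequence spans many edges, so what we need is an extremal bound for graphs in which islands are unlikely.

Call a non-decreasing function $b\colon[0,\infty)\to[0,\infty)$ a \emph{ceiling} if, for all fixed $X,\zeta>0$, the following holds for large $k$. Suppose that $C\ge k/X$, that $H$ has $n\le XC$ vertices and maximum degree at most $k$, and that
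\begin{equation}\label{e:rare}
\Prob(\text{the core of $H_p$ is non-empty})\le e^{-Ck}.
\end{equation}
Then $e(H)\le Ck\bigl(\zeta+\int_0^{n/C}b(x)\,dx\bigr)$.

\begin{proposition}\label{p:ceiling}
Suppose that some ceiling satisfies $\int_0^\infty J_+(1-b(x))\,dx>1$. If $\delta(G)\ge k$, then the core of $G_p$ is non-empty with high probability.
\end{proposition}
\begin{proof}
Put $F(y)=J_+(1-y)$; this function is convex, non-increasing and differentiable. Choose $\gamma<1$ and $0<\eps<\Phi_p(\alpha)$ so that, with $X=1/(\gamma\eps)$, we have $\int_0^XF(b(x))\,dx>1/\gamma$. We claim that for each critical set $S$ of size $s$, the core of $G_p[S]$ is non-empty with probability greater than $e^{-\gamma\eps ks}$.

Suppose not, and put $C=\gamma\eps s\ge k/X$. Let $v_1,\dots,v_s$ be an ordering of $S$ of cost $\sigma\le\eps s=C/\gamma$. Each $v_i$ has at least $k-a_i$ earlier neighbours. Given $j\le s$, keep exactly $\max\{k-a_i,0\}$ edges from $v_i$ to earlier vertices, for each $i\le j$. The degree of $v_i$ is now at most $\max\{k,a_i\}$. Deleting at most $\max\{a_i-k,0\}$ edges at each $v_i$ leaves a graph on $v_1,\dots,v_j$ with maximum degree at most $k$ and at least $\sum_{i\le j}(k-a_i)$ edges.

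Each of these graphs satisfies~\eqref{e:rare}. Hence the step function $y(x)=1-a_{\lceil Cx\rceil}/k$ satisfies $\int_0^x(b-y)\ge-o(1)$ uniformly for $0\le x\le X$. The function $\kappa(x)=-F'(b(x))$ is non-negative and non-increasing, so integration by parts gives $\int_0^X\kappa\cdot(b-y)\ge-o(1)$. By convexity,
\[
\frac1\gamma\ge\frac\sigma C=\int_0^XF(y)\ge\int_0^XF(b)+\int_0^X\kappa\cdot(b-y)\ge\int_0^XF(b)-o(1).
\]
This contradiction proves the claim.

Now fix $\gamma'\in(\gamma,1)$, and for each $s$, take a maximal family of disjoint critical $s$-sets. If one of these families has at least $e^{\gamma'\eps ks}$ members, then by the claim and independence, the core of $G_p$ is empty with probability at most $\exp(-e^{(\gamma'-\gamma)\eps k^2})$. Otherwise, maximality and Lemma~\ref{l:connected} give $N_s\le s(2ek)^se^{\gamma'\eps ks}$ for every $s$, and we are done by Lemma~\ref{l:critical}.
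\end{proof}

We shall use two ceilings. For the first, suppose that $\alpha<1-\beta$, and for $\alpha\le x\le1-\beta$, put
\[h(x)=\frac{1-x}{J(x)}\qquad\text{and}\qquad g(x)=\frac{J(1-x)}{1-2x}.\]

\begin{lemma}\label{l:area}
If the union of the rectangles $[0,h(x)]\times[0,g(x)]$ has area greater than $1$, then some ceiling satisfies the hypothesis of Proposition~\ref{p:ceiling}.
\end{lemma}
\begin{proof}
Since $J_-$ is convex and vanishes at $1$, the function $h$ is increasing, and
\begin{equation}\label{e:chord}
J_-(y)\le(1-y)/h(x)\qquad\text{for }x\le y\le1.
\end{equation}
Choose $b_1<\dots<b_r$ whose rectangles cover an area greater than $1$, with no rectangle containing another. Writing $h_j=h(b_j)$ and $h_0=0$, this area is $\sum_j(h_j-h_{j-1})g(b_j)$. Let $b(x)$ take the values $b_1,\dots,b_r$ on consecutive intervals of lengths $(h_j-h_{j-1})/(1-2b_j)$, and the value $1/2$ thereafter. Then $\int_0^\infty J_+(1-b)$ equals the same sum, so we need only show that $b$ is a ceiling.

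Let $H$ be as in the definition. Put $R(x)=\int_0^x(1-2b)$, and for $U\subset V(H)$, put
\[B(U)=|U|-2e(U)/k=\sum_{v\in U}\bigl(1-d_U(v)/k\bigr).\]
It suffices to prove that $B(U)\ge C(R(|U|/C)-2\zeta)$ for every $U$. Let $U$ be a minimal counterexample; it is non-empty. Suppose that $(|U|-1)/C$ lies in the $j$th interval, taking $j=r$ if it lies beyond them all. Then $B(U)\le C(h_j-\zeta)$ for large $k$.

If $H[U]$ had minimum degree at least $b_jk$, then by Harris's inequality (see~\cite{AS}), \eqref{e:tails} and~\eqref{e:chord}, all degrees in $H_p[U]$ would be at least $\alpha k$ with probability at least
\[\exp\bigl(-kB(U)/h_j-o(Ck)\bigr)>e^{-Ck},\]
contrary to~\eqref{e:rare}. So some vertex of $H[U]$ has degree less than $b_jk$. Removing it lowers $B(U)$ by more than $1-2b_j$, and lowers $CR(|U|/C)$ by at most $1-2b_j$. This gives a smaller counterexample.
\end{proof}

The second ceiling is better for small $p$. Its proof uses the familiar device of passing to a nearly regular subgraph, in the spirit of Erd\H{o}s and Simonovits~\cite{ES}.

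\begin{lemma}\label{l:linear}
For every $0<\xi<1/2$, the function $b(x)=K\alpha+\rho x$ is a ceiling, where $K=9^{1/\xi}$ and $\rho=2\alpha^2\log(1/p)/(2-\xi)^2$.
\end{lemma}
\begin{proof}
Let $H$ be as in the definition, and put $t=\alpha k$ and $T=Ck/\log(1/p)$. It suffices to show that
\begin{equation}\label{e:turan}
e(H)\le Ktn+(1+o(1))\frac{t^2n^2}{(2-\xi)^2T}.
\end{equation}
By~\eqref{e:rare}, every non-empty subgraph of $H$ of minimum degree at least $t$ has at least $T$ edges. Let $n_0=\lfloor T/(2t)\rfloor$, so that $n_0\to\infty$. Any $\lceil tm\rceil$ edges on $m$ vertices contain a subgraph of minimum degree at least $t$, so every set of $1\le m\le n_0$ vertices spans fewer than $tm$ edges. In particular, we may assume that $n>n_0$.

Among the sets of at least $n_0$ vertices, choose $U$ to maximise $e(U)/|U|^{2-\xi}$, and write $m=|U|$. If $e(U)<tm$, then
\[e(H)\le tn(n/n_0)^{1-\xi}\le Ktn+\frac{tn^2}{9n_0},\]
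which implies~\eqref{e:turan}.

Otherwise $m>n_0$, and comparing $U$ with its subsets of size $m-1$ shows that $H[U]$ has minimum degree $d\ge(2-\xi-o(1))e(U)/m\ge1.4t$. Apply Lemma~\ref{l:sample} to $H[U]$ with $\pi=(t+k^{2/3})/d$. Each $v\in U$ has between $t$ and $(1+o(1))\pi d_U(v)$ neighbours in the resulting set $Z$. Using this upper bound twice gives
\[
T\le e(Z)\le(1+o(1))\frac\pi2\sum_{v\in Z}d_U(v)\le(1+o(1))\pi^2e(U)\le\frac{(1+o(1))t^2m^2}{(2-\xi)^2e(U)}.
\]
Since $e(H)\le e(U)(n/m)^2$, we again obtain~\eqref{e:turan}.
\end{proof}

\section{Colouring number}\label{s:col}
We now choose patterns and ceilings for each of our theorems. When $p=1/2$, it is convenient to write
\[J(x)=x\,\psi(1-\beta/x),\qquad\text{where}\quad\psi(u)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}\quad\text{for }|u|\le1.\]

\begin{proof}[Proof of Theorem~\ref{t:half}]
For the upper bound, let $\alpha=0.284$, so that $\beta=0.568$. We join each class to the two before it. The long edges give a class backward degree without helping an island to support the class just before it, while the short edges force an island to contain much of that class.

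We index the classes from $-N$, where $N$ is a large constant. The weights are $W_{i-2,i}=X_i$ and $W_{i-1,i}=Y_i$, so $m_i=X_i+Y_i+F_i$, where $F_i=Y_{i+1}+X_{i+2}$. For $1\le i\le9$, they are given in Table~\ref{tab}. For $i>9$, let $(X_i,Y_i)=1.2(X_{i-1},Y_{i-1})$. For $-N<i\le0$, let $X_i=0$ and $Y_i=0.396F_i$; thus $Y_0=23.76$ and $m_0=83.76$. Every class $i\ge8$ has backward share $555/1283.6\in(0.432,0.5)$, so (P2) holds.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|rrr|c|ll|lrr|lrr}
&&&&&&&\multicolumn{3}{c|}{$x=1$}&\multicolumn{3}{c}{$x=\tau_i$}\\
$i$&$X_i$&$Y_i$&$m_i$&$\seed_i$&$\tau_i$&$\nu_i$&$\mu$&$P_i$&$Q_i$&$\mu$&$P_i$&$Q_i$\\\hline
1&29&15&140&1.422&0.71&2&1.1&1.1&9.67&2.1&1.4&9.78\\
2&45&30&221&1.441&0.59&1.5&0.69&0.6&9.68&1.9&0.2&9.62\\
3&66&53&330&1.319&0.52&1.1&0.47&0.7&9.82&1.5&2.7&9.63\\
4&93&86&467&0.900&0.46&0.9&0.33&0.1&9.67&1.3&4.6&9.63\\
5&125&126&637&0.759&0.44&0.8&0.27&0.3&10.01&1.05&12.7&9.53\\
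6&162&174&814&0.257&0.39&0.7&0.195&0.6&9.61&0.9&21.3&9.85\\
7&212&240&1082&0.189&0.395&0.7&0.175&0.9&9.77&0.8&32.5&9.61\\
8&238&317&1283.6&0&0.39&0.6&0.13&0.4&9.61&0.6&41.5&11.20\\
9&313&353&1540.32&0&0.35&0.6&0.13&2.8&10.14&0.6&59.5&9.66
\end{tabular}
\medskip
\caption{The pattern for $\alpha=0.284$. The entries for $\seed_i$ are upper bounds, those for $P_i$ and $Q_i$ are lower bounds, and all others are exact.}\label{tab}
\end{table}

A class $i\le7$ contributes $\seed_i=F_i\,\psi(1-\beta m_i/F_i)$ to the seed cost, and later classes contribute nothing. Since $\sum_{i\le0}F_i\le89/0.604$, the classes $-N<i\le0$ contribute at most
\[(89/0.604)\,\psi(1-0.568\cdot1.396)<3.183\]
in total. The contribution of class $-N$ tends to zero as $N\to\infty$. Adding the entries of the table, we find that $\seed<9.48$ for large $N$.

We turn to the island cost. The classes $i\le0$ have backward share at most $0.396/1.396<\alpha$, so they have no admissible vectors. Let $1\le i\le9$, let $f$ be $i$-admissible, and put $x=f_{i-1}$. As $X_i+\tau_iY_i\le\alpha m_i$, we have $\tau_i\le x\le1$. Take $\lambda_i=\nu_i$ and $\lambda_{i-1}=\mu$, with all other coordinates zero. Then $L(f,\lambda)\ge f_iP_i+Q_i$, where
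\begin{align*}
P_i&=\alpha m_i\nu_i-X_i\Lambda(\nu_i)-Y_i\,x\Lambda(\nu_i+\mu),\\
Q_i&=\alpha m_{i-1}\,x\mu-(X_{i-1}+Y_{i-1})\,x\Lambda(\mu).
\end{align*}
If $\phi$ is convex, then so is $(x,z)\mapsto x\phi(z/x)$ for $x>0$. Hence $P_i$ and $Q_i$ are concave functions of the pair $(x,x\mu)$. For both $x=1$ and $x=\tau_i$, the table gives a value of $\mu$ with $P_i\ge0$ and $Q_i\ge9.5$. Interpolating $x\mu$ linearly gives such a value for every $x\in[\tau_i,1]$. For $i>9$, all the coefficients are $1.2^{i-9}$ times those for $i=9$, so the last row applies. Thus $\isl\ge9.5>\seed$, and Proposition~\ref{p:build} gives the upper bound.

For the lower bound, let $\alpha=0.27$, so that $\beta=0.54$. We have
\[u^2/2\le\psi(u)\le u^2/(2-0.56u^2)\qquad\text{for }|u|\le1.\]
To see the second inequality, note that all non-constant coefficients of the power series $((2-0.56u^2)\psi(u)-u^2)/u^4$ are non-negative, and that its value at $u=1$ is $1.44\log2-1<0$. It follows that on $[0.27,0.46]$,
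\[
h(x)\ge\tilde h(x)=\frac{2x(1-x)}{(0.54-x)^2}-\frac{0.56(1-x)}{x},\qquad
g(x)\ge\tilde g(x)=\frac{(0.46-x)^2}{2(1-x)(1-2x)}.
\]
The function $\tilde h$ is positive and increasing, so the area in Lemma~\ref{l:area} is at least $\tilde h(0.27)\tilde g(0.27)+\int\tilde g\,\tilde h'$, which equals
\[
\tilde h(0.27)\tilde g(0.27)+\int_{0.27}^{0.46}\tilde g(x)\frac{1.08-0.16x}{(0.54-x)^3}\,dx+\int_{0.27}^{0.46}\tilde g(x)\frac{0.56}{x^2}\,dx.
\]
Both integrands are rational; for instance, with $s=0.54-x$, the first is
\[\frac{12.5}{s-0.04}+\frac{729/529}{s+0.46}-\frac{12.5+729/529}{s}+\frac{4/23}{s^2}-\frac{0.0864}{s^3}.\]
The three terms exceed $0.209$, $0.771$ and $0.026$ respectively, so the area exceeds $1$. Lemma~\ref{l:area} and Proposition~\ref{p:ceiling} now give $\DD(k)\ge0.27k$ for large $k$.
\end{proof}

For Theorem~\ref{t:order}, the point is that a clique is the cheapest possible seed.

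\begin{proof}[Proof of Theorem~\ref{t:order}]
Applying Proposition~\ref{p:order} with a slightly smaller value of $\alpha$ gives $\DD_p(k,n)\ge\alpha k-o(k)$. For the upper bound, it is enough to show that throughout the stated range of $\alpha$, some clique pattern has $\isl>\Phi_p(\alpha)$; we then apply Proposition~\ref{p:build} with a slightly larger value of $\alpha$.

If $\alpha>p/(1+p)$, then $1-\beta<\alpha$. We may therefore choose $b<\alpha$, and Lemma~\ref{l:clique} gives $\isl=\infty$.

If $p=1/2$ and $\alpha\ge5/16$, take $b=0.376$. The island cost of a fixed pattern is non-decreasing in $\alpha$, and $\Phi_p$ is decreasing, so we may assume that $\alpha=5/16$. Let $\mu=\mu'=0.28$, which is permitted as $J(x)\ge J(b)>0.089>0.28\alpha$ on $[\alpha,b]$. Since $\Lambda(z)\le z/2+z^2/8$, the first expression in~\eqref{e:clique} is at least $x(0.0875-0.1596x)>0.0103$ on $[\alpha,b]$, and the second exceeds $0.015$. Hence $\isl\ge0.0103>\Phi_{1/2}(5/16)=0.00992\ldots$, as needed.
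\end{proof}

Finally, each of our two ceilings is asymptotically best possible at one end of the range of $p$.

\begin{proof}[Proof of Theorem~\ref{t:ends}]
In this proof, asymptotic notation refers to the limit in $p$, and $\theta>0$ is a constant. In each limit, we define $\alpha$ in terms of $\theta$, and show that eventually $d(p)\ge\alpha$ if $\theta>1$ and $d(p)\le\alpha$ if $\theta<1$.

\smallskip
\emph{The limit $p\to0$.} Let $\alpha=p(1-\eta)$, where $\eta^3=3\theta p\log(1/p)$. Then $\beta=1-\eta$ and $J''\sim p$ on $[\beta,1]$, so
\[\Phi_p(\alpha)\sim p\eta^3/6=\theta p^2\log(1/p)/2.\]
Since $\alpha=o(\eta)$, the ceiling of Lemma~\ref{l:linear} satisfies
\[\int_0^\infty J_+(1-b(x))\,dx=\frac1\rho\int_\beta^{1-K\alpha}J\sim\frac{p\eta^3}{6\rho}\sim\frac{\theta(2-\xi)^2}{4}.\]
If $\theta>1$, this exceeds $1$ for a small fixed $\xi$, and Proposition~\ref{p:ceiling} gives $d(p)\ge\alpha$.

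If $\theta<1$, use the clique pattern with $b=2\eta$. For $x\in[\alpha,b]$, we have $J(x)/\alpha\ge\log(\beta/x)-1$, so we may take $\mu=\frac12\log(1/x)$ and $\mu'=1$ in Lemma~\ref{l:clique}. As $\Lambda(2\mu)\le p/x$, the first expression in~\eqref{e:clique} is at least $x(\alpha\log(1/x)-p)/2$. This is increasing on $[\alpha,b]$, and is therefore at least $(1-o(1))p^2\log(1/p)/2$. The second expression is $(1-o(1))p^2/b$, which is larger. Hence $\isl>\seed$, and Proposition~\ref{p:build} gives $d(p)\le\alpha$.

\smallskip
\emph{The limit $p\to1$.} Let $\eta^2=\theta q^3/2$ and
\[\alpha=\frac{p(1-\eta)}{1+p}=\frac{p}{1+p}-(\sqrt\theta+o(1))(q/2)^{3/2}.\]
Then $1-\alpha=\beta+\eta$, and both $1-2\alpha$ and $J(\alpha)=\alpha\log(1/p)$ are asymptotic to $q/2$. Within $O(\eta)$ of $\beta$ we have $J''\sim2/q$, so $J(1-\alpha)\sim\eta^2/q$. It follows that $h(\alpha)g(\alpha)\sim2\eta^2/q^3=\theta$. If $\theta>1$, then Lemma~\ref{l:area} and Proposition~\ref{p:ceiling} give $d(p)\ge\alpha$.

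If $\theta<1$, fix an integer $r$ with $\theta r<r-1$. Let $c_1=\dots=c_{r-1}=q^{5/4}$ and $c_r=1-(r-1)q^{5/4}$. Put $b_0=\alpha-q^2$ and $b_1=1-\beta+q^2$; both are $1/2-q/4+O(q^{3/2})$. Define $\gamma_0>\gamma_1>1$ by
\[\sum_{j=1}^rc_j\gamma_s^j=\frac{1-b_s}{b_s}\qquad(s=0,1),\]
so that $\gamma_s-1\sim q/r$. Let $z_i=\gamma_0^i$ for $i\le0$ and $z_i=\gamma_1^i$ for $i\ge0$. Our pattern has the classes $i\ge-N$, where $N$ is large in terms of $p$, and the weights $W_{i-j,i}=c_jz_i$ for $1\le j\le r$.

The first $r$ classes have backward share less than $b_0$, and their mass tends to zero as $N\to\infty$. Every other class $i$ has backward share in $[b_0,b_1]$, and hence mass $(2+o(1))z_i$. This share is $b_0$ for $i\le-r$ and $b_1$ for $i\ge0$. Therefore (P2) holds, and
\[\seed\le(2+o(1))\,J(1-b_0)\sum_{i<0}z_i\le(2+o(1))\frac{\eta^2}{q}\cdot\frac rq=(\theta r+o(1))q.\]

Now let $f$ be $i$-admissible, so that $i>-r$. Since
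\[\sum_{j<i}w_{ij}(1-f_j)\le b_1-\alpha=O(q^{3/2}),\]
we have $f_j=1-O(q^{1/4})$ for each of the $r-1$ classes with $i-r<j<i$. Take $\lambda_j=\mu=\log(1/q)$ on these classes, and zero elsewhere. Such a class $j$ has mass at least $2-o(1)$. Its share towards $j-r$ is at most $b_1$, and because $j+r>i$, its share towards all other classes up to $i$ is $O(q^{5/4})$. As $\Lambda(\mu)=\mu+\log(p+q^2)=\mu-(1+o(1))q$ and $\Lambda(2\mu)\le2\mu$, we obtain
\[
L(f,\lambda)\ge\sum_{i-r<j<i}m_jf_j\bigl(\alpha\mu-b_1\Lambda(\mu)-O(q^{5/4}\mu)\bigr)\ge(r-1-o(1))q.
\]
This is uniform in $i$ and $f$. Hence $\isl>\seed$, and Proposition~\ref{p:build} gives $d(p)\le\alpha$.
\end{proof}

\section{Conclusion}\label{s:conc}
The main question left open is the asymptotic value of $\DD(k)$. We do not expect either constant in Theorem~\ref{t:half} to be sharp. The ceiling of Lemma~\ref{l:area} treats every edge leaving a set as though it left from a vertex of minimum degree. Our last construction shows that this loses nothing asymptotically as $p\to1$, but it seems wasteful at $p=1/2$, and we suspect that the upper bound is the nearer of the two.

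It would also be interesting to know where Theorem~\ref{t:order} stops being true. For $p=1/2$, its formula holds down to $\alpha=5/16$, and by Theorem~\ref{t:half} it fails below $\alpha=0.27$. Somewhere in between, the cheapest seeds begin to bring islands with them, and we do not know the shape of $\DD(k,n)$ beyond that point.

\end{document}
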